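# Freezing the reference point: a short proof of the tight bounds for stopping with comparative loss aversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Gardner and Weinberg studied a gambler with loss aversion $\lambda$ who compares each $k$-dimensional candidate with the coordinatewise maximum of the candidates seen so far. Put $\beta=\lambda(k-1)$. They proved that the worst-case ratios to the prophet and to the unbiased gambler are $(2+\lambda)/(1-\beta)$ and $(1+\lambda)/(1-\beta)$ if $\beta<1$, and are infinite otherwise. We give a short, self-contained proof. We replace the moving vector reference point by a constant, chosen to equal the optimal value of the resulting scalar stopping problem. The optimal rule for that problem meets all the guarantees at once.

## 1. The theorem

Fix $\lambda\ge 0$ and an integer $k\ge1$, and put $\beta=\lambda(k-1)$. The candidates $X_1,\dots,X_n$ are independent integrable random vectors in $\mathbb R_{\ge0}^k$ with known laws. Write $|x|$ for the sum of the coordinates of $x$, and $u^+=\max(u,0)$.

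The *value* of candidate $t$ is $V_t=|X_t|$. The *reference point* $S_t$ is the coordinatewise maximum of $X_1,\dots,X_t$. A biased gambler who accepts candidate $t$ receives the *utility*
$$U_t=V_t-\lambda\,(|S_t|-V_t).$$

A stopping rule $\sigma$ sees the candidates in order and accepts one, irrevocably, when it arrives. Allowing it to accept nothing, for utility $-\lambda|S_n|$, makes no difference, since this is at most $U_n$. Define
$$B=\sup_\sigma \mathbb E\,U_\sigma,\qquad G=\sup_\sigma \mathbb E\,V_\sigma,\qquad P=\mathbb E\max_t V_t,\qquad Q=\mathbb E\,|S_n|.$$
The first three are the payoffs of the biased gambler, the unbiased gambler and the prophet.

**Theorem 1** (Cai, Gardner and Weinberg [1]).

**(a)** *If $\beta<1$, every instance satisfies*
$$B\ \ge\ (1-\beta)\,\max\left\{\frac{G}{1+\lambda},\ \frac{P}{2+\lambda},\ \frac{Q}{k+1+\lambda}\right\}.$$

**(b)** *If $\beta<1$, the suprema over instances with $B>0$ are*
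$$\sup\frac GB=\frac{1+\lambda}{1-\beta},\qquad \sup\frac PB=\frac{2+\lambda}{1-\beta}.$$
*If $\beta\ge1$, both suprema are infinite, even over deterministic instances.*

This statement combines the four theorems of [1, Section 4.1]. The term in $Q$ is their refined bound, which they write using the parameter $\gamma=Q/P$.

## 2. Previous proofs and what is new

The case $\lambda=0$ is the prophet inequality of Krengel and Sucheston [6], for which Samuel-Cahn [7] gave a single-threshold proof. Kleinberg, Kleinberg and Oren [5] introduced the model with $k=1$ and found the tight ratios $2+\lambda$ and $1+\lambda$.

The only earlier proof of Theorem 1 that I know is the one in [1], which extends the plan of [5]. It has four stages:

1. Analyse the threshold rule whose threshold is reached with probability $\alpha$, conditioning on the time at which it stops.
2. Tune $\alpha$ twice, once for $P$ and once for $Q$.
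3. Analyse a third rule, the unbiased optimum, and obtain the bound for $G$ by a min–max calculation that balances two rules.
4. Give separate hard instances for $\beta<1$, $\beta=1$ and $\beta>1$.

Thresholds defined by quantiles also need tie-breaking when the laws have atoms, as noted in [5].

**The contribution of this note is a new proof of (a).** It replaces stages 1–3 by one rule, two pointwise inequalities and a telescoping sum. It computes no stopping probabilities and needs no tie-breaking or balancing of rules. The bound for $G$, previously the last and most indirect step, follows in one line.

The proof also gives slightly more. A **single deterministic rule meets all three bounds simultaneously**. This rule depends only on $\lambda$, the values $V_t$ and their laws. It does not need to know the individual features, or even $k$.

For (b), I use a construction from [1] and observe that it covers all three regimes of $\beta$. Section 5 recovers the i.i.d. results of [1] as well.

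Some ingredients have earlier sources. A reference point equal to the value it induces is the idea behind Gul's disappointment aversion [3]. Bounding a maximum by a threshold plus the excesses over it is standard [7], and inequality (4) below merges two estimates used in [1]. For $\lambda=0$, the argument reduces to the classical backward-induction proof of the prophet inequality (compare [4]).

## 3. Proof of Theorem 1(a)

We use ordinary backward induction [2]. Let $Y_t$ be an integrable function of $X_t$, let $w_{n+1}$ be a constant with $Y_n\ge w_{n+1}$, and put
$$w_t=\mathbb E\max(Y_t,w_{t+1})=w_{t+1}+\mathbb E\,(Y_t-w_{t+1})^+. \tag{1}$$
Then $w_1=\sup_\sigma\mathbb E\,Y_\sigma$, and the supremum is attained by
$$\tau=\min\{t: Y_t\ge w_{t+1}\}.$$
Indeed, by independence and downward induction, a rule that reaches time $t<n$ chooses between $Y_t$ and a best continuation worth $w_{t+1}$.

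**The rule.** For a constant $T\ge0$, apply this to
$$Y_t=V_t-\lambda\,(T-V_t)^+,\qquad w_{n+1}=-\lambda T.$$
Thus $Y_t$ is the utility of a scalar gambler whose reference point is frozen at $T$.

Raising $T$ by $\delta$ lowers each $Y_t$ by an amount between $0$ and $\lambda\delta$. So $w_1$ is a continuous nonincreasing function of $T$, and it equals $G\ge0$ at $T=0$. We may therefore **fix $T$ so that $w_1=T$**. Our rule is the corresponding $\tau$. By (1),
$$T=w_1\ge w_2\ge\dots\ge w_{n+1}=-\lambda T. \tag{2}$$

**Two pointwise inequalities.** Let $D_t=(V_t-T)^+$. If $D_t>0$, then $Y_t=V_t$. So (2) gives
$$D_t\le (Y_t-w_{t+1})^+. \tag{3}$$

Next, every $x\in\mathbb R^k_{\ge0}$ satisfies $\sum_j(x_j-T)^+\le(|x|-T)^+$. This holds because the left side, if nonzero, is a sum of some coordinates of $x$ minus at least one copy of $T$. Summing the bound $S_{t,j}\le T+\sum_{i\le t}(X_{i,j}-T)^+$ over the coordinates $j$ therefore gives
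$$|S_t|\le kT+\sum_{i\le t}D_i. \tag{4}$$

**The rule earns at least $(1-\beta)T$.** By (3), $D_t=0$ for all $t<\tau$. So by (4),
$$|S_\tau|-V_\tau\ \le\ kT+(V_\tau-T)^+-V_\tau\ =\ (k-1)T+(T-V_\tau)^+ .$$
Hence $U_\tau\ge Y_\tau-\beta T$. Since $\mathbb E\,Y_\tau=T$,
$$B\ge\mathbb E\,U_\tau\ge(1-\beta)T. \tag{5}$$

**The benchmarks are bounded in terms of $T$.** Since $V_t\le Y_t+\lambda T$,
$$G\le w_1+\lambda T=(1+\lambda)T.$$
By (3) and (1),
$$\sum_{t=1}^n\mathbb E\,D_t\le\sum_{t=1}^n(w_t-w_{t+1})=(1+\lambda)T .$$
Taking expectations in $\max_tV_t\le T+\sum_tD_t$, and in (4) with $t=n$, gives
$$P\le(2+\lambda)T,\qquad Q\le(k+1+\lambda)T.$$
These three bounds and (5) prove (a). $\qquad\blacksquare$

## 4. Proof of Theorem 1(b)

Put $a_0=0$ and $a_i=1+\beta a_{i-1}$, so that $a_i=1+\beta+\dots+\beta^{i-1}$. Let $e_1,\dots,e_k$ be the unit vectors. The *staircase* of height $m$, used in [1] for $\beta<1$, is the deterministic sequence
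$$a_1e_1,\dots,a_1e_k,\quad a_2e_1,\dots,a_2e_k,\quad\dots,\quad a_me_1,\dots,a_me_k .$$

Suppose $a_ie_j$ is accepted after all its predecessors in the staircase have appeared. Each of the other $k-1$ coordinates of the reference point is then at least $a_{i-1}$. So the utility is at most
$$a_i-\beta a_{i-1}=1. \tag{6}$$
The first candidate has utility exactly $1$. Thus the staircase has $B=1$ and $G=P=a_m$.

**If $\beta\ge1$**, then $a_m\to\infty$, which proves the claim. Keeping only the first $n$ terms gives the ratio $a_{\lceil n/k\rceil}\ge\max\{n/k,\ \beta^{n/k-1}\}$, which recovers the growth rates in [1].

**If $\beta<1$**, write $a=a_m$ and take $\varepsilon\in(0,1)$. As in [1, 5], append one random candidate. It equals $Le_1$ with probability $\varepsilon$ and $0$ otherwise, where
$$\varepsilon L=(1+\lambda-\varepsilon\lambda)\,a .$$
Since $L\ge a$ and $\lambda k=\beta+\lambda$, this candidate has expected utility
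$$\varepsilon(L-\beta a)-(1-\varepsilon)(\beta+\lambda)a=(1-\beta)a\le1 .$$
All earlier candidates are deterministic, so still $B=1$. On the other hand,
$$G=\varepsilon L,\qquad P=\varepsilon L+(1-\varepsilon)a,\qquad Q=P+(k-1)a .$$
Let $\varepsilon\to0$ and $m\to\infty$. Then $a\to1/(1-\beta)$, and these three quantities tend to
$$\frac{1+\lambda}{1-\beta},\qquad\frac{2+\lambda}{1-\beta},\qquad\frac{k+1+\lambda}{1-\beta}.$$
So all three constants in (a) are best possible. $\qquad\blacksquare$

## 5. Identically distributed candidates

Theorem 1 is now proved. The second result of [1] is that, for $k\ge2$, an i.i.d. assumption improves the ratios by at most a constant factor. We follow their idea of giving the staircase geometrically decreasing probabilities, with a shorter estimate.

**Theorem 2.** *Let $k\ge2$. Over i.i.d. instances, the suprema of $G/B$ and $P/B$ are at least $1/(1-\beta)$ if $\beta<1$, and are infinite if $\beta\ge1$.*

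*Proof.* Let $z_1,\dots,z_N$ be the staircase of height $m$, where $N=km$. Take $\varepsilon\in(0,1)$ and $n\ge\varepsilon^{-N}$. Let the candidates be the first $n$ terms of an infinite sequence of independent copies of $z_I$, where $I\in\{1,\dots,N\}$ and $\Pr(I\ge r)=\varepsilon^{r-1}$ for $1\le r\le N$.

For each $r$, the first draw with $I\ge r$ has $I>r$ with probability at most $\varepsilon$. So, with probability at least $1-N\varepsilon$, the vectors $z_1,\dots,z_N$ make their first appearances in this order. On that event, every $U_t$ is at most $1$ by (6). In all cases $U_t\le a_m$. Hence
$$B\le1+N\varepsilon a_m .$$

An unbiased gambler who waits for $z_N$ misses it with probability $(1-\varepsilon^{N-1})^n\le e^{-1/\varepsilon}\le\varepsilon$. Therefore
$$\frac PB\ \ge\ \frac GB\ \ge\ \frac{(1-\varepsilon)\,a_m}{1+N\varepsilon a_m}. \tag{7}$$
Let $\varepsilon\to0$ and then $m\to\infty$. $\qquad\blacksquare$

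**Constants.** If $k\ge2$ and $\beta<1$, then $\lambda<1$. So $1/(1-\beta)$ is at least $1/3$ of the worst-case ratio $P/B$ in Theorem 1, and at least $1/2$ of the worst-case ratio $G/B$. The factors stated in [1] are $1/3$ and $1/4$.

**Rates.** Taking $\varepsilon=1/(Na_m)\le1/2$ in (7) gives both ratios at least $a_m/4$ whenever $\log n\ge km\log(km\,a_m)$. For fixed $k,\lambda$ and large $n$, this recovers both i.i.d. growth rates of [1]:

- If $\beta=1$, then $a_m=m$, and we may take $m=\lfloor\log n/(2k\log\log n)\rfloor$. The ratios are $\Omega\big(\log n/(k\log\log n)\big)$.
- If $\beta>1$, then $\beta^{m-1}\le a_m\le m\beta^m$, and we may take $m=\lfloor c\sqrt{\log n}\rfloor$ for some $c=c(k,\lambda)>0$. The ratios are $\Omega\big(\beta^{\,c\sqrt{\log n}}\big)$.
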